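# Dispersive estimates for wave equations with mass and dissipation: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $u_{tt}-\Delta u+b(t)u_t+m(t)u=0$ on $\mathbb R^n$, with measurable $b=O(t^{-1})$ and $m=O(t^{-2})$. We characterise the coefficients for which the scale-invariant $L^p$–$L^q$ estimate holds with a given decay exponent $\beta>1$. The conditions are a growth bound for the zero-frequency ODE and Hölder–Zygmund regularity of order $\beta-1$ for one explicit function of $b$ and $m$. For $\beta\le1$ any positive regularity suffices. In particular, the $n+1$ derivatives required by Nunes do Nascimento and Wirth can be replaced by $\max\{1,\lceil (n-3)/2\rceil\}$, and by no smaller positive integer. Energy estimates, Strichartz estimates and modified scattering hold in all dimensions for Hölder dissipation and measurable mass, subject to the zero-frequency bound.

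## 1. Introduction

Write $\langle t\rangle=1+|t|$. We study solutions with Schwartz data of
$$u_{tt}-\Delta u+b(t)u_t+m(t)u=0,\qquad t\ge0,\ x\in\mathbb R^n. \tag{1}$$
Throughout, $b$ and $m$ are real and measurable, and
$$|b(t)|\le C\langle t\rangle^{-1},\qquad |m(t)|\le C\langle t\rangle^{-2}. \tag{S}$$
Put
$$\lambda(t)=\exp\Big(\frac12\int_0^tb\Big),\qquad \Lambda_t=(\langle t\rangle^{-2}-\Delta)^{1/2},\qquad U(t)=(\Lambda_tu,\,u_t).$$
For $1<q<\infty$ we have $\|U(t)\|_q\approx\langle t\rangle^{-1}\|u\|_q+\|\nabla u\|_q+\|u_t\|_q$, uniformly in $t$. For $1<p\le2\le q<\infty$ let
$$d=n\Big(\frac1p-\frac1q\Big),\qquad \gamma=(n-1)\min\Big\{\frac1p-\frac12,\ \frac12-\frac1q\Big\}.$$
Thus $0\le\gamma\le d$, and $\gamma$ is the decay exponent of free waves.

### 1.1 Previous results

Nunes do Nascimento and Wirth [NW] make two assumptions.

- **(H1)** $|b^{(j)}|\le C\langle t\rangle^{-1-j}$ and $|m^{(j)}|\le C\langle t\rangle^{-2-j}$ for $j\le\ell$.
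- **(H2)** The limits $b_0=\lim tb(t)$ and $m_0=\lim t^2m(t)$ exist, and $\int_1^\infty(|tb-b_0|^\sigma+|t^2m-m_0|^\sigma)\frac{dt}t<\infty$ for some $\sigma\in[1,2]$.

Let $\delta=(b_0-1)^2-4m_0$. Their Theorem 3.6 assumes $\ell=n+1$, $q=p'$ and $\delta\le1$, and also $\delta>0$ if $\sigma>1$. Its conclusion is
$$\lambda(t)\|U(t)\|_q\le C\langle t\rangle^{-\gamma}\|\Lambda_0^{d}U(0)\|_p. \tag{2}$$
With $\ell=1$ they obtain the energy estimate $p=q=2$ and modified scattering.

That paper builds on [W2, RW]. Wirth [W3] extended its method to hyperbolic systems, to all $\sigma\ge1$ and to general low-frequency exponents. He assumes smooth symbol-type coefficients and a Levinson or Hartman–Wintner condition.

Exactly scale-invariant coefficients can be treated with special functions [W1, BR, IM, AE]. The competition between the low-frequency and high-frequency decay rates is already visible in [W1]. For rough or rapidly oscillating coefficients, the results of [HW, GH, GG, HN] concern energy estimates. In particular, Ghisi and Gobbino [GG] show that resonant oscillations allowed by (S) can slow the decay of the energy.

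To my knowledge, neither the optimal regularity for (2) nor a characterisation of the admissible coefficients was known.

### 1.2 New results

For $K>0$ write $f_K(t)=K^{-1}f(t/K)$. Fix a real smooth $\zeta$, supported in $[\frac14,4]$ and equal to $1$ on $[\frac13,3]$. For real $\ell>0$ let $C^\ell_*=B^\ell_{\infty,\infty}(\mathbb R)$ be the Hölder–Zygmund space, and define
$$f\in\mathcal Z^\ell\iff\sup_{K>0}\|\zeta f_K\|_{C_*^\ell}<\infty .$$
Functions equal almost everywhere are identified. For $0<\ell<1$ the condition says that $|f(t)|\le C/t$ and $|f(t+h)-f(t)|\le Ct^{-1}(h/t)^\ell$ for $0<h\le t$. For integer $\ell$ it follows from $|f^{(j)}|\le Ct^{-1-j}$, $j\le\ell$.

The relevant function of the coefficients is
$$Q=\frac b2+g,\qquad g(t)=\int_t^\infty\Big(m-\frac{b^2}4\Big)d\tau .$$
We consider the dispersive estimate with arbitrary initial time and with the derivative loss dictated by scaling:
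$$\lambda(t)\|U(t)\|_q\le C(t-s)^{-\beta}\lambda(s)\|\Lambda_s^{d-\beta}U(s)\|_p,\qquad t>s\ge0. \tag{D$_\beta$}$$
For solutions of $y''+by'+my=0$ put $\mathbf y=(y/\langle t\rangle,y')$, and consider the condition
$$\lambda(t)|\mathbf y(t)|\le C\Big(\frac{\langle t\rangle}{\langle s\rangle}\Big)^{\alpha}\lambda(s)|\mathbf y(s)|,\qquad t\ge s\ge0. \tag{O$_\alpha$}$$
In both conditions $C$ must be independent of $s$, $t$ and the solution.

**Theorem 1.** Assume (S). Let $1<p\le2\le q<\infty$ and $0\le\beta\le\gamma$.

(a) If $\beta>1$, then (D$_\beta$) holds **if and only if** $Q\in\mathcal Z^{\beta-1}$ and (O$_{d-\beta}$) holds.

(b) If $\beta\le1$ and $Q\in\mathcal Z^\varepsilon$ for some $\varepsilon>0$, then (D$_\beta$) holds if and only if (O$_{d-\beta}$) holds.

When these conditions hold with $\beta=\gamma$, estimate (2) holds as well.

Part (a) applies when $n\ge4$, and it assumes no regularity and no limits in advance. In part (b) I do not claim that the Hölder hypothesis is necessary. The energy estimates for fast oscillations cited above are complementary to it.

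**Corollary 2.** Assume (S). Let $\ell>0$ be real with $\ell\ge\gamma-1$. Suppose that $b\in\mathcal Z^\ell$ and, only if $\ell>1$, that $tm(t)\in\mathcal Z^{\ell-1}$. Suppose that the limits $b_0,m_0$ exist, with no rate of convergence. Put $\delta_*=(1+2(d-\gamma))^2$.

- If $\delta<\delta_*$, then (2) and (D$_\gamma$) hold.
- If $\delta=\delta_*$ and (H2) holds with $\sigma=1$, then (2) and (D$_\gamma$) hold.
- If $\delta>\delta_*$, then (2) fails.

Since $\gamma\le(n-1)/2$, condition (H1) with $\ell=\max\{1,\lceil(n-3)/2\rceil\}$ always gives enough regularity, and $m$ needs one derivative fewer. For $n\le5$ the mass need only be measurable. For $n\le3$ any Hölder exponent for $b$ suffices.

The regularity is optimal even for the weaker estimate (2), and even if any number of derivatives of the data may be lost.

**Theorem 3.** Let $\ell>0$. In each of the following two cases there are smooth nonnegative coefficients and a solution, with Schwartz data whose Fourier support lies in an annulus, such that
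$$\limsup_{t\to\infty}t^{\kappa}\lambda(t)\|U(t)\|_q>0\qquad(2\le q<\infty).$$

(i) $\kappa=1+\ell$, $m=0$, $b\in\mathcal Z^\ell$, and $|b^{(j)}|\le C_j\langle t\rangle^{-\kappa}$ for all $j$.

(ii) $\kappa=2+\ell$, $b=0$, $tm\in\mathcal Z^\ell$, and $|m^{(j)}|\le C_j\langle t\rangle^{-\kappa}$ for all $j$.

These coefficients satisfy (H1) for $j\le\ell$, and (H2) with $b_0=m_0=0$ and $\sigma=1$. By (i), if $\ell<(n-3)/2$, then (2) fails for $q=p'$ and $p$ near $1$.

Strichartz estimates have no such threshold.

**Theorem 4.** Assume (S), (O$_0$), and $b\in\mathcal Z^\varepsilon$ for some $\varepsilon\in(0,1)$. If $2\le r\le\infty$, $2\le q<\infty$ and $\frac2r\le(n-1)(\frac12-\frac1q)$, then
$$\|\lambda U\|_{L^r(\mathbb R_+;L^q)}\le C\big\||D|^{\,n(\frac12-\frac1q)-\frac1r}U(0)\big\|_2 .$$
Moreover, there is a free wave $u^+$ with $\|\nabla_{t,x}u^+\|_2\le C\|U(0)\|_2$ and $\|\lambda\nabla_{t,x}u-\nabla_{t,x}u^+\|_2\to0$ as $t\to\infty$.

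**Method.** An irregularity of $Q$ at time $T$ reflects part of a wave emitted at time $s$. The reflected part refocuses at time $2T-s$. This is the "instantaneous time mirror" of [BLEFF]. We estimate the effect by expanding in the number of reflections, as in Bremmer's series [Bm]. For the converse we recover the Littlewood–Paley pieces of $Q$ from the refocused wave. The division into zones and the diagonalisation scheme are standard, going back to Yagdjian; see [RW, NW].

## 2. Preliminaries

### 2.1 Reduction to $Q$

Use the Liouville substitution $v=\lambda u$ and the quasi-derivative $w=\lambda(u_t-gu)$. Since $g'=b^2/4-m$, equation (1) becomes
$$v_t=Qv+w,\qquad w_t=\Delta v-Qw-Q^2v. \tag{3}$$
Let
$$W=(\Lambda_tv,w)=\lambda\begin{pmatrix}1&0\\-g\Lambda_t^{-1}&1\end{pmatrix}U.$$
We have $|g|\le C\langle t\rangle^{-1}$, and $\langle t\rangle^{-1}\Lambda_t^{-1}$ is convolution with a probability density. So we may replace $\lambda U$ by $W$ in all the estimates above.

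Let $E(t,s,k)$ be the propagator of $\widehat W$ at $|\xi|=k$. Then (D$_\beta$) reads
$$\|E(t,s,|D|)\Lambda_s^{\beta-d}\|_{p\to q}\le C(t-s)^{-\beta}. \tag{4}$$

The vector $z$ with components $z_\pm=\hat w\pm ik\hat v$ solves $z'=(ikJ+A[Q])z$, where $J=\operatorname{diag}(1,-1)$ and
$$A[Q]=-Q\begin{pmatrix}0&1\\1&0\end{pmatrix}+\frac{iQ^2}{2k}\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.$$
We index matrix entries by $\pm$. Let $G_K(t,s,k)$ be the propagator of this system with $Q$ replaced by $Q_K$. Note that $|Q_K(t)|\le C/(K+t)$. With $\omega_t(k)=(\langle t\rangle^{-2}+k^2)^{1/2}$, rescaling time gives
$$E(t,s,Kk)=\mathcal C_t(Kk)^{-1}G_K(Kt,Ks,k)\,\mathcal C_s(Kk),\qquad \mathcal C_t(k)=\begin{pmatrix}ik/\omega_t(k)&1\\-ik/\omega_t(k)&1\end{pmatrix}. \tag{5}$$
All constants below are independent of $K$.

### 2.2 Multipliers

Let $M=n+2$ and $\mathcal A=C^M([\frac14,4])$, with the submultiplicative norm $\|a\|=\sum_{j\le M}\|a^{(j)}\|_\infty/j!$. For a matrix, norms and seminorms mean the maximum over its entries. If $K\langle t\rangle\ge1$, then $\|\mathcal C_t(K\cdot)^{\pm1}\|\le C$.

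For $\chi\in C_c^\infty((\frac12,2))$ define two seminorms on $\mathcal A$:
$$[f]_1=\|(\chi f)(|D|)\|_{p\to q},\qquad [f]_2=\Big|\int\chi f\,dk\Big| .$$
For $Y\in\mathbb R$ and $a\in\mathcal A$ they satisfy
$$[e^{ikY}a]_1\le C\langle Y\rangle^{-\gamma}\|a\|,\qquad [e^{ikY}a]_2\le C\langle Y\rangle^{-M}\|a\|. \tag{6}$$
The second bound is integration by parts. For the first, use the classical estimate [Br]
$$\|\chi(|D|)e^{iY|D|}\|_{r'\to r}\le C\langle Y\rangle^{-(n-1)(1/2-1/r)},\qquad 2\le r\le\infty,$$
with $r=\min\{p',q\}$, together with Bernstein's inequality. The factor $a$, cut off to a slightly larger annulus, has a kernel of $L^1$ norm at most $C\|a\|$.

If $f$ is defined on $(0,\infty)$, we also have
$$[af]_2\le C\|a\|\,\|f(|D|)\|_{p\to q}. \tag{7}$$
To see this, apply $f(|D|)$ to the function with Fourier transform $|\xi|^{1-n}(\chi a)(|\xi|)$, evaluate at $x=0$, and use Bernstein's inequality.

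Finally, fix $0\le\phi\in C_c^\infty((\frac12,2))$ with $\sum_{K\in2^{\mathbb Z}}\phi(k/K)=1$ for $k>0$, and put $P_K=\phi(|D|/K)$. On the line we use the norm $\|f\|_{C^\ell_*}=\|f\|_\infty+\sup_{R\ge1}R^\ell\|P_Rf\|_\infty$.

## 3. Two lemmas

### 3.1 Expansion in reflections

Let $V$ be a bounded measurable function on $[s,t]$ with values in the $2\times2$ matrices over $\mathcal A$. Put $L=t-s$. The propagator of $ikJ+V$ from $s$ to $t$ is $H=\sum_{j\ge0}H_j$, where $H_0=e^{ikLJ}$ and
$$(H_j)_{\epsilon_j\epsilon_0}=\sum_{\epsilon_1,\dots,\epsilon_{j-1}=\pm}\ \int_{s<t_1<\dots<t_j<t}e^{ikY}\prod_{i=1}^jV_{\epsilon_i\epsilon_{i-1}}(t_i)\,dt_1\cdots dt_j . \tag{8}$$
Here $Y=\sum_{i=0}^j\epsilon_i(t_{i+1}-t_i)$, with $t_0=s$ and $t_{j+1}=t$. The series converges in $\mathcal A$. Put
$$\mu=\int_s^t\|V(\tau)\|\,d\tau,\qquad \mu_*=\sup_{s+L/3\le\tau\le t}\max\{\|V_{+-}(\tau)\|,\|V_{-+}(\tau)\|\}.$$

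**Lemma 5.** Let $[\cdot]$ be a seminorm on $\mathcal A$ with $[e^{ikY}a]\le C\langle Y\rangle^{-\nu}\|a\|$, where $\nu\ge0$. Then $[aH_0]\le C\|a\|\langle L\rangle^{-\nu}$, and for $j\ge1$
$$[aH_j]\le C2^j\|a\|\Big(\langle L\rangle^{-\nu}\frac{\mu^j}{j!}+\mu_*\frac{\mu^{j-1}}{(j-1)!}\int_0^L\langle y\rangle^{-\nu}dy\Big),$$
with $C$ independent of $j$.

*Proof.* The claim for $H_0$ is immediate. For $j\ge1$, fix the signs in (8). If they are all equal, then $|Y|=L$. Otherwise let $i$ be the largest index with $\epsilon_i\ne\epsilon_{i-1}$. Where $t_i\le s+L/3$ we have
$$|Y|\ge(t-t_i)-(t_i-s)\ge L/3 .$$
These contributions are bounded by the first term.

Where $t_i>s+L/3$, bound the $i$-th factor by $\mu_*$ and integrate first in $t_i$. Since $\partial Y/\partial t_i=\pm2$ and $|Y|\le L$,
$$\int\langle Y\rangle^{-\nu}dt_i\le\int_0^L\langle y\rangle^{-\nu}dy.$$
The other $j-1$ ordered variables contribute at most $\mu^{j-1}/(j-1)!$. Now sum over the signs. ∎

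### 3.2 A normal form at finite regularity

**Lemma 6.** Let $\kappa>1$, $Q\in\mathcal Z^{\kappa-1}$ and $\eta=\min\{\frac12,\kappa-1\}$. There are $T_0\ge2$, independent of $K$, and matrices $N=\mathrm{Id}+X$ and $V$ such that
$$G_K(t,s)=N(t)H(t,s)N(s)^{-1},\qquad t\ge s\ge T_0,$$
where $H$ is the propagator of $ikJ+V$. For $t\ge T_0$,
$$\|N(t)^{\pm1}-\mathrm{Id}\|\le Ct^{-1},\qquad\|V(t)\|\le Ct^{-1-\eta},\qquad\|V_{\pm\mp}(t)\|\le Ct^{-\kappa}. \tag{9}$$
Moreover,
$$V_{+-}=-Q_K+(2ik-\partial_t)X_{+-}+\Pi+\widetilde\Pi. \tag{10}$$
Here $\|\widetilde\Pi(t)\|\le Ct^{-\kappa-1}$, every $\|\partial_t^j\Pi(t)\|$ is bounded, and $\|\partial_t^{j_0}\Pi(t)\|\le Ct^{-\kappa-1}$ for some $j_0$.

*Proof.* **Smoothing.** Put $\ell=\kappa-1$. Choose $\rho\in C_c^\infty((-1,1))$ with integral $1$ and vanishing moments of orders $1,\dots,\lfloor\ell\rfloor+1$. For $\|f\|_{C_*^\ell}\le1$ and $0<h\le\frac12$, the standard mollifier estimates are
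$$\|f-\rho_h*f\|_\infty\le Ch^\ell,\qquad \|\partial^j\rho_h*f\|_\infty\le C_j\begin{cases}1,&j<\ell,\\ \log(1/h),&j=\ell,\\ h^{\ell-j},&j>\ell.\end{cases}$$
For $t\ge2$ let $Q^\sharp=\rho*Q_K$. Apply these estimates to $f=\zeta Q_{K/t}$ at the point $1$, with $h=1/t$. This gives
$$|Q_K-Q^\sharp|\le Ct^{-\kappa},\qquad|\partial_t^jQ^\sharp|\le C_jt^{-\min\{1+j/2,\ \kappa\}}.$$
The exponent $j/2$ absorbs the logarithm.

For $\nu\ge1$ let $S^\nu$ be the class of smooth functions of $t\ge2$ and $k\in[\frac14,4]$ with
$$|\partial_t^j\partial_k^if|\le C_{ij}t^{-\min\{\nu+j/2,\ \kappa\}}\quad\text{for all }i,j .$$
Then $\partial_tS^\nu\subset S^{\nu+1/2}$ and $S^\nu S^{\nu'}\subset S^{\nu+\nu'}$. Write $A=A[Q_K]=A^\sharp+A^\flat$ with $A^\sharp=A[Q^\sharp]$. Then $A^\sharp\in S^1$, $\operatorname{diag}A^\sharp\in S^2$ and $\|A^\flat(t)\|\le Ct^{-\kappa}$.

**Diagonalisation.** For $X\in S^1$ and diagonal $F\in S^{3/2}$ put
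$$B=ik[J,X]+A^\sharp(\mathrm{Id}+X)-\partial_tX-(\mathrm{Id}+X)F .$$
Start with $X=F=0$, so that $B=A^\sharp\in S^1$. Suppose $B\in S^\nu$. Let $F_1=\operatorname{diag}B$, and let $X_1\in S^\nu$ be the off-diagonal solution of $ik[J,X_1]=F_1-B$. Replacing $(X,F)$ by $(X+X_1,F+F_1)$ replaces $B$ by
$$A^\sharp X_1-\partial_tX_1-X_1F-XF_1-X_1F_1\in S^{\nu+1/2}.$$
The matrix $F$ stays in $S^{3/2}$, because $F_1\in S^2$ at the first step and $\nu\ge\frac32$ afterwards. After finitely many steps $B\in S^\kappa$.

For large $T_0$, the matrix $N=\mathrm{Id}+X$ is invertible over $\mathcal A$ when $t\ge T_0$. Put $R=N^{-1}(B+A^\flat N)$ and $V=F+R$. Then $\|R(t)\|\le Ct^{-\kappa}$ and
$$(ikJ+A)N-\partial_tN=N(ikJ+V).$$
This proves the factorisation and (9).

**The off-diagonal entry.** The last identity can be written as
$$V=A+ik[J,X]-\partial_tX+AX-XF-XR.$$
This gives (10), with
$$\Pi=-\frac{i(Q^\sharp)^2}{2k}+(A^\sharp X-XF)_{+-},\qquad \widetilde\Pi=-\frac{i\,(Q_K^2-(Q^\sharp)^2)}{2k}+(A^\flat X-XR)_{+-}.$$
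The bound on $\widetilde\Pi$ is immediate. The function $\Pi$ is a finite sum of products of two elements of $S^1$. Take $j_0\ge4(\kappa-1)$. In each term of the Leibniz formula for $\partial_t^{j_0}\Pi$, one factor carries at least $2(\kappa-1)$ time derivatives and is $O(t^{-\kappa})$. The other factor is $O(t^{-1})$. ∎

## 4. Proof of Theorem 1: sufficiency

Put $\alpha=d-\beta\ge0$ and assume (O$_\alpha$). In both (a) and (b) we have $Q\in\mathcal Z^{\kappa-1}$ for some $\kappa>1$ with $\kappa\ge\beta$. Take $\chi=\phi$.

**Step 1: the hyperbolic zone.** Let $t\ge s\ge T_0$. Use Lemma 6, and apply Lemma 5 to $[\cdot]_1$ with $\nu=\beta\le\gamma$. By (9), $\mu\le C$. Since $s+L/3\ge t/3\ge\langle L\rangle/3$, also $\mu_*\le C\langle L\rangle^{-\kappa}$. Furthermore,
$$\langle L\rangle^{-\kappa}\int_0^L\langle y\rangle^{-\beta}dy\le C\langle L\rangle^{-\beta}.$$
This uses $\kappa\ge\beta$ if $\beta>1$, and $\kappa>1$ if $\beta\le1$. Sum over $j$, absorbing the entries of $N(t)$ and $N(s)^{-1}$ into $a$. We obtain
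$$[aG_K(t,s)]_1\le C\|a\|\langle t-s\rangle^{-\beta},\qquad t\ge s\ge T_0. \tag{11}$$

**Step 2: early times.** Let $t_K=T_0/K$ and $\Gamma=(1+(K\langle s\rangle)^{-1})^\alpha$. We claim that
$$\|E(t,s,K\cdot)\|\le C\Gamma,\qquad0\le s\le t\le t_K. \tag{12}$$

If $K\ge1$, then $Q_K$ is uniformly bounded and $Kt\le T_0$. Gronwall's inequality in $\mathcal A$ and (5) give (12).

Let $K<1$, and let $\Phi(t,s,k)$ be the propagator of $(\hat v/\langle t\rangle,\hat w)$. By (3), its coefficient matrix depends on $k$ only through the term $-k^2\langle t\rangle$ in the lower left entry. Hence $\Phi$ is entire in $k$. Condition (O$_\alpha$) gives $|\Phi(t,s,0)|\le C(\langle t\rangle/\langle s\rangle)^\alpha$. By Duhamel's formula and Gronwall's inequality,
$$|\Phi(t,s,k)|\le C(\langle t\rangle/\langle s\rangle)^\alpha\exp(C|k|^2\langle t\rangle^2),\qquad k\in\mathbb C .$$
Since $K\langle t\rangle\le1+T_0$, Cauchy's estimates give $\|\Phi(t,s,K\cdot)\|\le C\Gamma$. Finally,
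$$E=\operatorname{diag}(\langle t\rangle\omega_t,1)\,\Phi\,\operatorname{diag}(\langle s\rangle\omega_s,1)^{-1},$$
and the outer factors, evaluated at $Kk$, are bounded in $\mathcal A$. This proves (12).

**Step 3: combining the zones.** For all $t\ge s\ge0$,
$$[aE(t,s,K\cdot)]_1\le C\|a\|\,\Gamma\,\langle K(t-s)\rangle^{-\beta}. \tag{13}$$
For $t\le t_K$ this follows from (12) and (6). For $s\ge t_K$ it follows from (11) and (5). For $s<t_K<t$, write $E(t,s)=E(t,t_K)E(t_K,s)$ and absorb the second factor into $a$. Then use $\langle K(t-t_K)\rangle\approx\langle K(t-s)\rangle$.

**Step 4: summation.** Every fixed real power of $\omega_s(Kk)/(K+\langle s\rangle^{-1})$ is bounded in $\mathcal A$. Dilation by $K$ multiplies $L^p\to L^q$ norms by $K^d$. Hence (13) gives
$$\|P_KE(t,s,|D|)\Lambda_s^{\beta-d}\|_{p\to q}\le CK^\beta\langle K(t-s)\rangle^{-\beta}\le C(t-s)^{-\beta},$$
and likewise
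$$\|P_KE(t,0,|D|)\Lambda_0^{-d}\|_{p\to q}\le C\Big(\frac K{(1+K)(1+Kt)}\Big)^\beta\le C\langle t\rangle^{-\beta}.$$
For $1<p\le2\le q<\infty$ we have the Littlewood–Paley inequalities
$$\|f\|_q^2\le C\sum_K\|P_Kf\|_q^2,\qquad\sum_K\|P_Kf\|_p^2\le C\|f\|_p^2 .$$
As in [Br], they show that the $L^p\to L^q$ norm of a multiplier is at most a constant times the supremum of the norms of its dyadic pieces. This proves (4), and also (2) when $\beta=\gamma$. ∎

## 5. Proof of Theorem 1: necessity

In this section we assume only (S) and (D$_\beta$).

### 5.1 The zero-frequency condition

If $\langle t\rangle\le2\langle s\rangle$, then (O$_{d-\beta}$) follows from (S) and Gronwall's inequality. So assume $\langle t\rangle>2\langle s\rangle$, which gives $t-s\ge\langle t\rangle/2$.

Fix $f\in C_c^\infty(\{|x|<1\})$ with $\int f=1$. Solve (1) with
$$(u,u_t)(s,x)=(y(s),y'(s))\,f(x/\langle t\rangle).$$
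By finite propagation speed, $u(t)$ and $u_t(t)$ are supported in $|x|\le2\langle t\rangle$. Their integrals are $\langle t\rangle^ny(t)$ and $\langle t\rangle^ny'(t)$. Hölder's inequality therefore gives
$$\|U(t)\|_q\ge c\langle t\rangle^{n/q}|\mathbf y(t)|.$$
Since $\langle s\rangle\le\langle t\rangle$, scaling gives
$$\|\Lambda_s^{d-\beta}U(s)\|_p\le C\langle s\rangle^{\beta-d}\langle t\rangle^{n/p}|\mathbf y(s)|.$$
Inserting these bounds into (D$_\beta$) yields (O$_{d-\beta}$). This completes part (b).

The same argument with $s=0$ shows that
$$\text{(2) implies}\quad\lambda(t)|\mathbf y(t)|\le C\langle t\rangle^{d-\gamma}|\mathbf y(0)|. \tag{14}$$

### 5.2 A test for regularity

From now on $\beta>1$. For $\chi\in C_c^\infty((\frac12,2))$ and $0<L\le T$ put
$$\Psi_\chi(Y)=\int\chi(k)e^{ikY}dk,\qquad \mathcal I^\chi_K(T,L)=\int_{T-L/2}^{T+L/2}\Psi_\chi(2(T-\tau))\,Q_K(\tau)\,d\tau .$$
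The function $\Psi_\chi$ is Schwartz.

**Lemma 7.** Let $1<\kappa\le M$. Suppose that for each $\chi$ we have $\sup_K|\mathcal I_K^\chi(T,T)|=O(T^{-\kappa})$ as $T\to\infty$. Then $Q\in\mathcal Z^{\kappa-1}$.

*Proof.* The functions $\zeta Q_K$ are real and uniformly bounded. Also, $P_{2R}(\zeta Q_K)(x)$ is $2/\pi$ times the real part of
$$R\int\Psi_\phi(2R(x-y))\,\zeta(y)Q_K(y)\,dy. \tag{15}$$
So it suffices to bound (15) by $CR^{1-\kappa}$ for large $R$.

For $x\notin[\frac18,8]$, (15) is $O(R^{-M})$. For $x\in[\frac18,8]$, restrict the integral to $|y-x|\le x/2$ and replace $\zeta$ by its Taylor polynomial of degree $M-1$ at $x$. Each change costs $O(R^{-M})$.

We have $Y^j\Psi_\phi(Y)=i^j\Psi_{\phi^{(j)}}(Y)$ and $Q_K(\tau/R)=RQ_{KR}(\tau)$. After the substitution $\tau=Ry$, the $j$-th Taylor term is therefore a bounded multiple of
$$R^{1-j}\,\mathcal I_{KR}^{\phi^{(j)}}(Rx,Rx)=O(R^{1-\kappa}).\qquad∎$$

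### 5.3 The refocused wave

By (4) and dilation, the matrix
$$f(k)=E(t/K,s/K,Kk)\,\big((K+s)^{-2}+k^2\big)^{(\beta-d)/2}$$
satisfies $\|f(|D|)\|_{p\to q}\le C(t-s)^{-\beta}$. For $t>s\ge1$, the scalar weight, the corresponding matrices $\mathcal C$ in (5), and their inverses are all bounded in $\mathcal A$. So (7) gives, for each $\chi$,
$$\Big|\int\chi(k)\,G_K(t,s,k)_{+-}\,dk\Big|\le C(t-s)^{-\beta},\qquad t>s\ge1. \tag{16}$$
We use this with $s=T-L/2$ and $t=T+L/2$, where $T$ is large and $1\le L\le T$. For these times, (8) gives
$$(H_1)_{+-}=\int_s^te^{2ik(T-\tau)}V_{+-}(\tau,k)\,d\tau. \tag{17}$$

**Step 1: some regularity.** Expand $G_K$ itself as in (8), with $V=A[Q_K]$. Then $\mu\le CL/T$ and $\mu_*\le C/T$. The entry $(H_0)_{+-}$ vanishes. Lemma 5 with $\nu=M$ gives
$$\sum_{j\ge2}[H_j]_2\le C(L^{-M}+LT^{-2}).$$
By (17) and (6),
$$\int\chi\,(H_1)_{+-}\,dk=-\mathcal I^\chi_K(T,L)+O(T^{-2}).$$
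Also $\mathcal I^\chi_K(T,T)-\mathcal I^\chi_K(T,L)=O(L^{-M})$. Since $M\ge\beta$, (16) implies
$$|\mathcal I_K^\chi(T,T)|\le C(L^{-\beta}+LT^{-2}).$$
Choose $L=T^{2/(1+\beta)}$. By Lemma 7, $Q\in\mathcal Z^{\kappa_0-1}$ with $\kappa_0=2\beta/(1+\beta)\in(1,\beta)$.

**Step 2: improving the regularity.** Suppose $Q\in\mathcal Z^{\kappa-1}$ with $1<\kappa<\beta$. Use the factorisation of Lemma 6, with $L=T\ge2T_0$. Now $\mu\le CT^{-\eta}$ and $\mu_*\le CT^{-\kappa}$. Lemma 5 and (9) give
$$[N(t)H_0N(s)^{-1}]_2\le CT^{-M},$$
$$[N(t)H_1N(s)^{-1}-H_1]_2\le CT^{-\kappa-1},$$
$$\sum_{j\ge2}[N(t)H_jN(s)^{-1}]_2\le C(T^{-M}+T^{-\kappa-\eta}).$$
Together with (16), these imply
$$\Big|\int\chi\,(H_1)_{+-}\,dk\Big|\le C(T^{-\beta}+T^{-\kappa-\eta}).$$

Insert the four terms of (10) into (17) and integrate against $\chi$.

- The term $-Q_K$ gives $-\mathcal I_K^\chi(T,T)$.
- For the second term the integrand is $-\partial_\tau(e^{2ik(T-\tau)}X_{+-})$. The boundary values carry the factors $e^{\pm ikT}$, so they contribute $O(T^{-M})$ by (6).
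- By (6), $\widetilde\Pi$ contributes at most $CT^{-\kappa-1}\int\langle T-\tau\rangle^{-M}d\tau\le CT^{-\kappa-1}$.
- For $\Pi$, integrate by parts $j_0$ times in $\tau$. The boundary terms again contribute $O(T^{-M})$. The remaining integral has amplitude $(2ik)^{-j_0}\partial_\tau^{j_0}\Pi$ and is estimated like $\widetilde\Pi$.

Therefore
$$|\mathcal I_K^\chi(T,T)|\le CT^{-\kappa'},\qquad\kappa'=\min\{\beta,\ \kappa+\tfrac12,\ 2\kappa-1\},$$
and Lemma 7 gives $Q\in\mathcal Z^{\kappa'-1}$.

Starting from $\kappa_0>1$, the map $\kappa\mapsto\kappa'$ reaches $\beta$ in finitely many steps. Hence $Q\in\mathcal Z^{\beta-1}$, and Theorem 1 is proved. ∎

## 6. Proof of Corollary 2

We have $|g_K(t)|\le C/t$ and
$$(g_K)'=\tfrac14b_K^2-t^{-1}(tm)_K .$$
On compact subintervals of $(0,\infty)$ the right side is bounded uniformly in $K$, by (S). If $\ell>1$, it is also uniformly bounded in $C_*^{\ell-1}$ there. In either case $g\in\mathcal Z^\ell$, and so $Q\in\mathcal Z^\ell$. By Theorem 1 and (14), it remains to study the ODE with $\alpha=d-\gamma$.

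In the variable $\log\langle t\rangle$, the vector $\lambda\mathbf y$ solves a linear system with the bounded matrix
$$\begin{pmatrix}\langle t\rangle b/2-1&1\\-\langle t\rangle^2m&-\langle t\rangle b/2\end{pmatrix}.$$
This matrix converges, and its limit has eigenvalues $\nu_\pm=(-1\pm\sqrt\delta)/2$.

If $\delta<\delta_*$, then $\operatorname{Re}\nu_\pm<\alpha$. The difference from the limit matrix tends to zero, so Gronwall's inequality gives (O$_\alpha$).

If $\delta=\delta_*$, the eigenvalues are $\alpha$ and $-1-\alpha$, and they are simple. When $\sigma=1$ the difference is integrable, and Gronwall's inequality again gives (O$_\alpha$).

If $\delta>\delta_*$, then $\nu_+>\alpha$ and $\nu_+>\nu_-$. In eigencoordinates the system reads $\dot x_\pm=\nu_\pm x_\pm+o(1)|x|$. The cone $|x_-|\le|x_+|$ is therefore forward invariant for large times. A nonzero solution in this cone grows at least like $\langle t\rangle^{\nu_+-\varepsilon}$, for every $\varepsilon>0$. By (14), estimate (2) fails. ∎

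**Remark.** Corollary 2 contains Theorems 3.1, 3.2 and 3.6 of [NW], except in the case $p=2$, $\delta=1$, $\sigma>1$. The arXiv version of [NW] includes that case, but the estimate is false there. Take $b=0$ and $m=-(e+t)^{-2}/\log(e+t)$. Then (H1) holds for every $\ell$, and (H2) holds with $b_0=m_0=0$ and $\sigma=2$. The solution $y=(e+t)\log(e+t)$ has unbounded derivative, so (14) rules out the energy estimate.

## 7. Proof of Theorem 3

Fix an even function $0\le\psi\in C_c^\infty((-\frac18,\frac18))$ with $\int\psi=1$. Then $\hat\psi(2k)\ge\cos\frac12>0$ for $0\le k\le2$. Put
$$c(t)=\sum_{j\ge1}\varepsilon_j\psi(t-T_j),\qquad\varepsilon_j=T_j^{-\kappa},$$
where $T_1$ is large and the times $T_{j+1}\ge3T_j$ are chosen below. Take $b=c$ in case (i) and $m=c$ in case (ii).

**Regularity.** Every derivative of $c$ is $O(t^{-\kappa})$. Let $f=b$ in case (i) and $f=tm$ in case (ii). Then $\zeta f_K=0$ for $K\ge4$, and otherwise $\|\partial^j(\zeta f_K)\|_\infty\le C_jK^{\ell-j}$. Taking $j>\ell$ gives
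$$\|P_R(\zeta f_K)\|_\infty\le CK^\ell\min\{1,(KR)^{-j}\}\le CR^{-\ell}.$$
Thus $f\in\mathcal Z^\ell$. Also $\lambda\approx1$.

**The solution.** In this section let $z_\pm=\hat u_t\pm ik\hat u$. Then $z'=(ikJ+c(t)B(k))z$ with $B$ smooth on $[\frac12,2]$. The entry $B_{+-}$ equals $-\frac12$ in case (i) and $1/(2ik)$ in case (ii). Choose the data $z(0,k)=(0,\phi(k))$.

The vector $e^{-iktJ}z$ is constant between the bumps of $c$. Let $a^j(k)$ be its value just before the $j$-th bump. It is smooth, is supported in $\operatorname{supp}\phi$, and depends only on $T_1,\dots,T_{j-1}$. By Gronwall's inequality,
$$\sup_k|a^j-(0,\phi)|\le C\sum_i\varepsilon_i\le CT_1^{-\kappa}. \tag{18}$$
The time $2T_j$ lies between the $j$-th bump and the next. One Duhamel iteration across the $j$-th bump gives, uniformly in $k$,
$$z_+(2T_j,k)=e^{2ikT_j}(1+\varepsilon_jB_{++})a^j_++\varepsilon_j\hat\psi(2k)B_{+-}a^j_-+O(\varepsilon_j^2).$$

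Integrate this against $k^{n-1}dk$ over $[\frac12,2]$. Since $B_{+-}$ has constant argument, (18) shows that the second term contributes at least $c_0\varepsilon_j$ in modulus. Here $c_0>0$ is independent of $j$, provided $T_1$ is large.

The first term contributes $O(T_j^{-\kappa-1})$ by integration by parts, with a constant depending only on $T_1,\dots,T_{j-1}$. Choose $T_j$ so large that this contribution and the $O(\varepsilon_j^2)$ term together are at most $c_0\varepsilon_j/2$.

The integral is a constant multiple of $(u_t+i|D|u)(2T_j,0)$. The solution has Fourier support in a fixed annulus, so Bernstein's inequality gives $\|U(2T_j)\|_q\ge c_1T_j^{-\kappa}$. ∎

## 8. Proof of Theorem 4

As in Section 6, $Q\in\mathcal Z^\varepsilon$. Hence Lemma 6 applies, and (12) holds with $\Gamma=1$.

**Strichartz estimates.** Since $r,q\ge2$ and $q<\infty$, the Littlewood–Paley and Minkowski inequalities reduce the claim to
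$$\|P_KW\|_{L^rL^q}\le CK^{n(\frac12-\frac1q)-\frac1r}\|P_KW(0)\|_2 .$$
On $[0,t_K]$ this follows from (12) and Bernstein's inequality. Estimate (12) also gives $\|P_KW(t_K)\|_2\le C\|P_KW(0)\|_2$.

On $[t_K,\infty)$, rescale by (5) and use Lemma 6. Multipliers bounded in $\mathcal A$ act uniformly boundedly on $L^q$ functions with Fourier support in $\frac12\le|\xi|\le2$. It therefore suffices to show, for $f$ with such support, that
$$\|H(t,T_0,|D|)f\|_{L^r((T_0,\infty);L^q)}\le C\|f\|_2. \tag{19}$$
For these $f$ and the stated exponents, the free estimate [KT] is
$$\|e^{\pm it|D|}f\|_{L^r(\mathbb R;L^q)}\le C\|f\|_2.$$
In (8), for fixed signs and fixed $t_1,\dots,t_j$, we have $Y=\epsilon_jt+Y'$ with $Y'$ independent of $t$. The product of the entries of $V$ is also independent of $t$. Minkowski's inequality thus bounds the contribution of $H_j$ by
$$C\,\frac{2^j}{j!}\Big(\int_{T_0}^\infty\|V\|\,d\tau\Big)^j\|f\|_2 .$$
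Summing over $j$ proves (19).

**Scattering.** Fix $\xi\ne0$ and apply Lemma 6 with $K=|\xi|$. Since $V$ is integrable and $N\to\mathrm{Id}$, the vector $e^{-it|\xi|J}z(t,\xi)$, with $z$ as in Section 2.1, has a limit $z^\infty(\xi)$.

Theorem 1 with $p=q=2$ gives
$$|z(t,\xi)|+|g(t)\hat v(t,\xi)|\le C|\widehat U(0,\xi)|.$$
Moreover $\lambda\hat u_t-\hat w=g\hat v\to0$ for each $\xi\neq0$. Define the free wave $u^+$ by
$$\widehat{u_t^+}\pm i|\xi|\widehat{u^+}=e^{\pm it|\xi|}z_\pm^\infty.$$
Its energy norm is at most $C\|U(0)\|_2$. Dominated convergence and Plancherel's theorem give the asserted limit. ∎

## References

[AE] H. S. Aslan, M. R. Ebert, *Dispersive estimates for wave-type equations with time-dependent damping*, arXiv:2606.11093.

[BLEFF] V. Bacot, M. Labousse, A. Eddi, M. Fink, E. Fort, *Time reversal and holography with spacetime transformations*, Nature Physics 12 (2016).

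[BR] C. Böhme, M. Reissig, *A scale-invariant Klein–Gordon model with time-dependent potential*, Ann. Univ. Ferrara 58 (2012), 229–250.

[Bm] H. Bremmer, *The W.K.B. approximation as the first term of a geometric-optical series*, Comm. Pure Appl. Math. 4 (1951).

[Br] P. Brenner, *On $L_p$–$L_{p'}$ estimates for the wave-equation*, Math. Z. 145 (1975), 251–254.

[GG] M. Ghisi, M. Gobbino, *Resonance effects for linear wave equations with scale invariant oscillating damping*, J. Differential Equations 408 (2024), 64–93. See also arXiv:2504.02400.

[GH] K. Goto, F. Hirosawa, *On the wave-like energy estimates of Klein–Gordon type equations with time dependent potential*, arXiv:2202.07813.

[HN] F. Hirosawa, D. Nakajima, *On the energy decay estimates for the weak dissipative wave equations with oscillating coefficient*, arXiv:2505.07390.

[HW] F. Hirosawa, J. Wirth, *$C^m$-theory of damped wave equations with stabilisation*, arXiv:0711.2403.

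[IM] T. Inui, H. Mizutani, *Scattering and asymptotic order for the wave equations with the scale-invariant damping and mass*, arXiv:2004.03832.

[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.

[NW] W. Nunes do Nascimento, J. Wirth, *Wave equations with mass and dissipation*, Adv. Differential Equations 20 (2015); arXiv:1408.0737. Theorem numbers refer to the arXiv version.

[RW] M. Ruzhansky, J. Wirth, *Dispersive estimates for hyperbolic systems with time-dependent coefficients*, arXiv:1005.2492.

[W1] J. Wirth, *Solution representations for a wave equation with weak dissipation*, Math. Methods Appl. Sci. 27 (2004).

[W2] J. Wirth, *Wave equations with time-dependent dissipation I. Non-effective dissipation*, J. Differential Equations 222 (2006), 487–514.

[W3] J. Wirth, *On $t$-dependent hyperbolic systems. Part 2*, arXiv:1508.02635.
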